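\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\mH}{\mathcal H}
\newcommand{\mN}{\mathcal N}
\newcommand{\mB}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\title[R\'enyi entropy and the Muskat problem]{R\'enyi entropy and optimal rates to self-similarity for the Muskat problem over an impermeable bed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the large-time behavior of a finite volume of liquid spreading by gravity in a porous medium over an impermeable bed, that is, of the one-phase Muskat problem in $\R^n\times(0,\infty)$. Every weak solution with finite second moment converges to the Barenblatt mound predicted by the Dupuit--Boussinesq approximation, at the optimal $L^1$ rate $t^{-1/(n+2)}$. No smallness, regularity or graph condition is required. The approximation itself holds uniformly in time in the Wasserstein distance, and for data of bounded support the rescaled free boundary converges uniformly. The proof measures the R\'enyi entropy against the profile with the same second moment as the solution, as Carrillo and Toscani did for nonlinear diffusions, and relies on an inequality for the non-hydrostatic pressure.
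\end{abstract}

\maketitle

{\small\noindent{\bf AMS subject classification.} 35R35, 76S05, 35B40, 35K65, 49Q22.}

\section{Introduction}

This paper concerns the free boundary problem
\begin{equation}\label{mus}
\frac{\partial\chi}{\partial t}=\dv(\nabla p+\chi e_y),\qquad 0\le\chi\le1,\quad p\ge0,\quad p(1-\chi)=0,
\end{equation}
in the half-space $\HH=\{z=(x,y):x\in\R^n,\ y>0\}$, $n\ge1$, with $\partial_yp+\chi=0$ on the bed $\{y=0\}$. Here $\chi$ is the saturation of a liquid in a porous medium, $p$ is its pressure, and $e_y$ is the upward unit vector. When $\chi$ is the indicator of a smooth region, \eqref{mus} says that the head $\varphi=p+y$ is harmonic there, that $p=0$ on the free surface, and that this surface moves with velocity $-\nabla\varphi$. This is the one-phase Muskat problem, also called the Hele-Shaw problem with gravity or the evolution dam problem. On the initial datum we assume only
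\begin{equation}\label{data}
0\le\chi_0\le1,\qquad \int_\HH\chi_0\,dz=1,\qquad K:=\int_\HH|z|^2\chi_0\,dz<\infty .
\end{equation}
Other volumes are recovered by the scaling $(z,t,p)\to\lambda(z,t,p)$.

Following Dupuit, hydrologists take the pressure to be hydrostatic. The depth $f(x,t)=\int_0^\infty\chi\,dy$ is then replaced by a solution of the Boussinesq equation \cite{Bou,Bear}
\begin{equation}\label{bou}
\frac{\partial u}{\partial t}=\frac12\Delta u^2,\qquad x\in\R^n,
\end{equation}
whose solutions approach the Barenblatt solution \cite{Bar}
\begin{equation}\label{bar}
\mB=(q_B)_+,\qquad q_B(x,t)=At^{-n\alpha}-\frac{\alpha}{2t}|x|^2,\qquad \alpha=\frac1{n+2}.
\end{equation}
The constant $A$ is fixed by unit mass. Formula \eqref{bar} is the standard description of a spreading groundwater mound, and it agrees with experiments \cite{HW}. To our knowledge, however, it has not been proved that the solutions of \eqref{mus} converge to it. The difficulty is that the free surface meets the bed, and that it need be neither smooth nor a graph. Hence the usual expansion in the aspect ratio is not available.

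Our approach comes from \cite{CT}. There, Carrillo and Toscani compared a solution of a nonlinear diffusion equation with the Barenblatt density having the same second moment. They used a dilation invariant relative R\'enyi entropy, and let the second moment play the role of time. To do the same for \eqref{mus}, we set
\[
E=\int_\HH|x|^2\chi\,dz,\qquad Y=\int_\HH y^2\chi\,dz,\qquad V=\int_\HH y\chi\,dz,\qquad U(g)=\frac12\int_{\R^n}g^2\,dx,
\]
and denote by $B_\sigma$ the density of the form $(a-b|x|^2)_+$ with mass one and second moment $\sigma$. The entropy we use is
\begin{equation}\label{ent}
\mH(\chi)=\log\frac{V}{U(B_E)}=\log\frac{U(f)}{U(B_E)}+\log\frac V{U(f)} .
\end{equation}
The first term on the right is the relative R\'enyi entropy of order two of the depth. The second is nonnegative, and vanishes only when the liquid fills the subgraph of $f$. Since $\mH$ is invariant under $(x,y)\to(\lambda x,\lambda^{-n}y)$, it is also the entropy of the solution renormalized by its own second moment.

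We will prove that every weak solution satisfies, as soon as $E(t)>K_0$,
\begin{equation}\label{main1}
\mH(\chi(t))\le-\frac n2\log\Big[1-\frac{K_0}{E(t)}\Big],\qquad
K_0=E_0\big(1-e^{-\frac2n\mH(\chi_0)}\big)+(n+2)Y_0 .
\end{equation}
Without the term $(n+2)Y_0$, this is exactly the bound of \cite{CT} for \eqref{bou}. It leads to
\begin{equation}\label{main2}
\big\|\chi(t)-\one_{\{y<\mB(x,t)\}}\big\|_{L^1(\HH)}\le C_n\sqrt K\;t^{-1/(n+2)},\qquad t>0,
\end{equation}
and both rates are optimal. The same argument shows that the solution of \eqref{bou} with $u(0)=f(0)$ satisfies
\begin{equation}\label{main3}
W_2^2(f(t),u(t))\le Y_0\qquad\text{for all }t\ge0,
\end{equation}
where $W_2$ is the Wasserstein distance. This justifies Dupuit's approximation globally in time, in the presence of dry zones. Finally, for data of bounded support, the whole free boundary, including the front, converges uniformly in self-similar variables.

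The asymptotics of \eqref{bou} are well understood. Convergence to \eqref{bar} in several dimensions is due to Friedman and Kamin \cite{FK}, and sharp rates were found in \cite{CT0,DD,Ot}. Normalization by the second moment goes back to \cite{Tos,CDT}. The isoperimetric inequality used in \cite{CT} was derived by Savar\'e and Toscani from the concavity of R\'enyi entropy power \cite{ST}.

For the Muskat problem, the weak formulation \eqref{mus} is classical \cite{Gil,Car}, and its gradient flow structure appears in the theory of crowd motion \cite{MRS}. Well-posedness, Lyapunov functionals and decay to a flat interface are studied in \cite{AMS,NP,DGN,Ng}, for graphs that stay away from the bed. Interfaces touching the bed are considered in \cite{Zl} for the two-phase problem, where they can become singular. The results closest to ours are the rigorous thin-layer limits \cite{GO,MP,BG}. Those of \cite{MP,BG} concern smooth layers of positive thickness, while \cite{GO} treats a droplet driven by surface tension. None of them gives the large-time behavior of a finite volume of liquid at fixed physical parameters.

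Section \ref{sec:weak} introduces weak solutions and computes their moments. Section \ref{sec:hyd} recalls the argument of \cite{CT} in the hydrostatic case, in the form that we generalize. The inequalities that replace Dupuit's assumption are proved in Section \ref{sec:renyi}, and \eqref{main1}--\eqref{main3} follow in Section \ref{sec:decay}. Section \ref{sec:fb} deals with the free boundary.

\section{Weak solutions and their moments}\label{sec:weak}

Unspecified integrals are over $\HH$, or over $\R^n$ for functions of $x$ alone. A \emph{weak solution} is a pair $(\chi,p)$ with the following properties. Each $\chi(t)$ satisfies \eqref{data}, with second moment locally bounded in time. The pressure belongs to $L^2(0,T;H^1(\HH))$ for all $T$, and the constraints in \eqref{mus} hold a.e. Finally,
\begin{equation}\label{weak}
\int\chi(t)\psi=\int\chi_0\psi-\int_0^t\!\!\int(\nabla p+\chi e_y)\cdot\nabla\psi,\qquad t\ge0,\quad\psi\in C_c^\infty(\R^{n+1}).
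\end{equation}

Since $\nabla p=0$ a.e.\ on $\{p=0\}$, we have $\nabla p=\chi\nabla p$, and the flux equals $\chi\nabla\varphi$. Moreover $|\{p>0\}|\le1$, so that $p$ and $(1+|z|)|\nabla p|$ are integrable for a.e.\ $t$. By approximation, \eqref{weak} extends to $\psi\in H^1(\HH)$. It also extends, with the additional term $\int_0^t\!\int\chi\psi_t$, to locally Lipschitz $\psi(z,t)$ such that $|\psi|+|\psi_t|+|\nabla\psi|^2\le C(1+|z|^2)$.

The following orthogonality property is standard for problems of this type.

\begin{lemma}\label{orth}
If $G\in L^2(0,T;H^1(\HH))$ vanishes a.e.\ on $\{\chi<1\}$, then $\int\chi\nabla\varphi\cdot\nabla G=0$ for a.e.\ $t$.
\end{lemma}

\begin{proof}
Splitting $G$ and multiplying by cut-off functions of time, it is enough to show that the integral over $(0,T)$ vanishes when $G\ge0$ and $G=0$ for $t$ near $0$ and $T$. Since $\chi(t)=1$ where $G(t)>0$, for small $h$ of either sign
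\[
0\ge\int(\chi(t+h)-\chi(t))G(t)=-\int_t^{t+h}\!\!\int(\chi\nabla\varphi)(s)\cdot\nabla G(t)\,dz\,ds .
\]
Divide by $|h|$, integrate in $t$, and let $h\to0^+$ and $h\to0^-$.
\end{proof}

\begin{lemma}
Every datum satisfying \eqref{data} gives rise to a weak solution.
\end{lemma}

\begin{proof}
In a bounded convex domain with no-flux conditions, and for a datum $0\le\chi_0\le1$, a solution of \eqref{mus} with $p\in L^2(0,T;H^1)$ is constructed in \cite{MRS}. Apply this in $Q_R=(-R,R)^n\times(0,R)$, with $R$ an even integer, to the restriction of $\chi_0$.

Lemma \ref{orth} holds in $Q_R$. With $G=p^R$ it gives $\|\nabla p^R\|_2\le1$ and $\int\chi^R|\nabla\varphi^R|^2\le1$. Therefore $(\int|z|^2\chi^R)^{1/2}\le\sqrt K+t$. Since $p^R$ vanishes on at least half of every cube of side $2$, Poincar\'e's inequality gives $\|p^R\|_2\le C_n$.

Along a subsequence, and for every cube $Q\subset\HH$, $p^R$ converges weakly in $L^2(0,T;H^1(Q))$. By the Arzel\`a--Ascoli theorem, $\chi^R$ converges strongly in $C([0,T];H^1(Q)')$. Hence both \eqref{weak} and $p(1-\chi)=0$ pass to the limit. The moment bound prevents loss of mass.
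\end{proof}

From now on $(\chi,p)$ is any weak solution. As in Baiocchi's treatment of the steady dam problem \cite{Bai}, we integrate the pressure vertically:
\[
\Pi(x,t)=\int_0^\infty p\,dy,\qquad P(t)=\int p .
\]
For a.e.\ $t$ we have $\Pi\in W^{1,1}(\R^n)$. Test functions independent of $y$, and the Cauchy--Schwarz inequality, give
\begin{equation}\label{depth}
\frac{\partial f}{\partial t}=\Delta\Pi,\qquad \int_{\{f>0\}}\frac{|\nabla\Pi|^2}f\le D:=\int\chi|\nabla\varphi|^2 .
\end{equation}
In particular the center of mass $\bar x=\int xf$ is conserved.

Now take $\psi=|x|^2$, $y^2$ and $y$ in \eqref{weak}. We use $\int x\cdot\nabla_xp=-nP$ and $\int y\,p_y=-P$, and in the last case Lemma \ref{orth} with $G=p$. It follows that $E,Y,V$ are locally absolutely continuous, with
\begin{equation}\label{mom}
E'=2nP,\qquad Y'=-2\int\chi y\varphi_y=-2(V-P),\qquad V'=-D .
\end{equation}

\section{The hydrostatic case}\label{sec:hyd}

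This section explains the strategy, and contains nothing new. By scaling, $\sigma^{n/2}U(B_\sigma)$ is a constant, which we call $\kappa^{n/2}$. Hence
\[
\mN(s)=\kappa s^{-2/n}
\]
is the second moment of the Barenblatt density with $U=s$. With this notation
\begin{equation}\label{HN}
\mH(\chi)=\frac n2\log\frac E{\mN(V)} .
\end{equation}

Dupuit's assumption reads $\chi=\one_{\{y<u\}}$ and $p=(u-y)_+$, with vertical velocities neglected. It gives $P=V=U(u)$ and $D=\int u|\nabla u|^2$. For the exponent two, the isoperimetric inequality of \cite{ST} takes the form
\begin{equation}\label{iso}
\mN(U(u))\int u|\nabla u|^2\ge n^2U(u)^2 .
\end{equation}
Along \eqref{bou}, therefore,
\[
\frac d{dt}\mN(V)=\frac2n\,\frac{\mN(V)D}{V}\ge2nV=E'.
\]
Thus $E-\mN(V)$ does not increase. Dividing by $E(t)$ and using \eqref{HN}, one recovers the case of \cite[Theorem 5.1]{CT} corresponding to \eqref{bou}.

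For \eqref{mus}, the three quantities $P$, $V$ and $U(f)$ are different, and the flux $\nabla\Pi$ is not a local function of $f$. So \eqref{iso} does not apply. We will see that an inequality with the same constant holds in terms of $P$. The remaining discrepancy $V-P$ is a time derivative, by \eqref{mom}.

\section{R\'enyi entropy and the pressure}\label{sec:renyi}

We first show that $\mH$ controls the distance of the whole configuration from a Barenblatt mound, by an inequality of Csisz\'ar--Kullback type.

\begin{lemma}\label{ck}
If $\chi$ satisfies \eqref{data}, then $\mH(\chi)\ge0$ and
\[
\big\|\chi-\one_{\{y<B_E\}}\big\|_1^2\le8\big(e^{\mH(\chi)}-1\big).
\]
\end{lemma}

\begin{proof}
Write $B_E=(a-b|x|^2)_+$, $S=\{y<B_E\}$ and $\zeta=y-a+b|x|^2$. The functions $\chi$ and $\one_S$ have the same mass and the same horizontal second moment. Hence
\[
V-U(B_E)=\int\zeta(\chi-\one_S)=\int|\zeta|\,|\chi-\one_S|\ge\int_S(B_E-y)(1-\chi).
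\]
Let $d(x)=\int_0^{B_E}(1-\chi)\,dy$, and let $\omega$ be the measure of the support of $B_E$. The last integral is at least $\frac12\int d^2\ge(\int d)^2/(2\omega)$. We conclude by $\|\chi-\one_S\|_1=2\int d$ and $2\omega U(B_E)=2(n+2)/(n+4)\le2$.
\end{proof}

The next estimate is our substitute for the hydrostatic law. Note that $\Pi=f^2/2$ would give equality.

\begin{lemma}\label{press}
For a.e.\ $t$,
\begin{equation}\label{key}
\int_{\{f>0\}}\frac{\Pi^2}{f^2/2}\,dx\le\int y|\nabla p|^2\,dz\le P .
\end{equation}
\end{lemma}

\begin{proof}
For $k>0$ let $\Phi'(s)=\min(s,k)$. The function $G=\Phi(\varphi)-\Phi(y)$ satisfies $0\le G\le kp$ and $|\nabla G|\le k(|\nabla p|+\chi)$. So Lemma \ref{orth} applies, and since $\varphi\ge y$,
\[
\int\chi\Phi'(y)\varphi_y=\int\chi\Phi'(\varphi)|\nabla\varphi|^2\ge\int\chi\Phi'(y)|\nabla\varphi|^2 .
\]
Letting $k\to\infty$ we obtain
\[
V-P\ge\int\chi y|\nabla\varphi|^2=\int y|\nabla p|^2-2P+V,
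\]
which is the second inequality.

For the first, fix $x$ such that $f(x)<\infty$ and $p(x,\cdot)\in W^{1,1}(0,\infty)$. Let $m(y)=\int_0^y\chi(x,s)\,ds$. Then $m\le y$ and $\int\chi m\,dy=f^2/2$. Since $p=\chi p$ and $p_y=\chi p_y$,
\[
\Pi=\int m'p\,dy=-\int\chi m\,p_y\,dy\le\Big(\frac{f^2}2\int y\,p_y^2\,dy\Big)^{1/2}.\qedhere
\]
\end{proof}

We combine \eqref{key} with the transport proof of Gagliardo--Nirenberg inequalities by Cordero-Erausquin, Nazaret and Villani \cite{CNV}. Let $f,g$ be probability densities with finite second moments. By \cite{Bre,Mc}, the optimal map from $f$ to $g$ is the gradient $\mathcal T=\nabla\Psi$ of a convex function. Moreover $f=g(\mathcal T)J$ a.e.\ on $\{f>0\}$, where $J$ is the determinant of the Alexandrov Hessian of $\Psi$. If $g$ has compact support, $\Psi$ can be taken globally Lipschitz.

\begin{lemma}\label{trans}
For a.e.\ $t$, and for every compactly supported probability density $g\in L^2$, the optimal map from $f(t)$ to $g$ satisfies
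\begin{equation}\label{tr}
-\int\mathcal T\cdot\nabla\Pi\ge(n+1)P-U(g).
\end{equation}
\end{lemma}

\begin{proof}
The measure $\Delta\Psi$ dominates the trace of the Alexandrov Hessian, which is at least $nJ^{1/n}$. Approximate $\Pi$ in $W^{1,1}$ by nonnegative test functions. Since $\mathcal T$ is bounded, Fatou's lemma gives $-\int\mathcal T\cdot\nabla\Pi\ge n\int\Pi J^{1/n}$.

On $\{f>0\}$, the arithmetic-geometric mean inequality with $n+2$ terms gives
\[
n\,\Pi J^{1/n}+\frac{f^2/2}J+\frac{\Pi^2}{f^2/2}\ge(n+2)\Pi .
\]
The second term has integral $\frac12\int g(\mathcal T)f=U(g)$. The third has integral at most $P$, by \eqref{key}. Since $\Pi=0$ where $f=0$, \eqref{tr} follows.
\end{proof}

Take $g=B_\sigma$. Then $\int|\mathcal T|^2f=\sigma$, and \eqref{depth} yields
\begin{equation}\label{iso2}
\sqrt{\sigma D}\ge(n+1)P-U(B_\sigma),\qquad\sigma>0 .
\end{equation}
When $P>0$, the choice $\sigma=\mN(P)$ gives $\mN(P)D\ge n^2P^2$, which is the announced extension of \eqref{iso}.

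\section{Decay to self-similarity}\label{sec:decay}

We use \eqref{iso2} with $\sigma=\mN(V)$, so that $U(B_\sigma)=V$. The elementary inequality $r^2/V\ge2nr-n^2V$, with $r=\sqrt{\mN(V)D}$, gives
\[
\frac d{dt}\mN(V)=\frac2n\,\frac{\mN(V)D}V\ge4\sqrt{\mN(V)D}-2nV\ge4(n+1)P-2(n+2)V .
\]
By \eqref{mom}, the right-hand side is exactly $E'+(n+2)Y'$. Hence
\[
E(t)-\mN(V(t))\le E_0-\mN(V_0)+(n+2)Y_0=K_0 .
\]
In the other direction, Lemma \ref{ck} applied to $\chi(x+\bar x,y,t)$ gives $\mN(V)\le E-|\bar x|^2$. In view of \eqref{HN}, we have obtained the following result.

\begin{theorem}\label{th:ent}
Let $(\chi,p)$ be a weak solution of \eqref{mus} with datum satisfying \eqref{data}. Then $E+(n+2)Y-\mN(V)$ is nonincreasing in time. Whenever $E(t)>K_0$,
\[
-\frac n2\log\Big[1-\frac{|\bar x|^2}{E(t)}\Big]\le\mH(\chi(t))\le-\frac n2\log\Big[1-\frac{K_0}{E(t)}\Big].
\]
\end{theorem}

Thus the rate $1/E(t)$ is attained whenever $\bar x\ne0$. Since $K_0-|\bar x|^2$ is invariant under horizontal translations, $K_0$ cannot be replaced by $cK_0$ with $c<1$.

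We next compare $f$ with an arbitrary solution of \eqref{bou}. This will also give the growth of $E(t)$. By \eqref{depth}, $f$ solves a continuity equation whose velocity $-\nabla\Pi/f$ is square integrable with respect to $f\,dx\,dt$. Therefore $f$ is an absolutely continuous curve for $W_2$, and for fixed $g$ and a.e.\ $t$
\[
\frac12\frac d{dt}W_2^2(f,g)=\int(\mathcal T-x)\cdot\nabla\Pi ;
\]
see \cite[Theorems 8.3.1 and 8.4.7, Remark 8.4.8]{AGS}. If $g$ is as in Lemma \ref{trans}, the right-hand side is at most $U(g)-P$. Adding $Y'/2=P-V$, we find
\begin{equation}\label{evi}
\frac12\frac d{dt}\big[W_2^2(f,g)+Y\big]\le U(g)-V .
\end{equation}
By truncation, the integrated form of \eqref{evi} extends to all probability densities $g\in L^2$ with finite second moment.

On the other hand, let $u_0$ be a probability measure with finite second moment. The solution $u$ of \eqref{bou} issued from $u_0$ is continuous in $W_2$ on $[0,\infty)$ and locally absolutely continuous on $(0,\infty)$. It satisfies
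\[
\frac12\frac d{ds}W_2^2(u(s),g)\le U(g)-U(u(s))
\]
for the same class of $g$ \cite[Section 11.2]{AGS}. The solution issued from $\delta_0$ is $\mB$.

Consider the continuous function $Z(t,s)=W_2^2(f(t),u(s))+Y(t)$. The two inequalities give
\[
\tfrac12(\partial_t+\partial_s)Z\le U(f(t))-V(t)\le0
\]
in the sense of distributions on $(0,\infty)^2$. Here $U(f)\le V$ because $0\le\chi\le1$. Hence $Z(t,t)$ is nonincreasing.

\begin{theorem}\label{th:w}
Let $(\chi,p)$ be as in Theorem \ref{th:ent}, and let $u$ be any solution of \eqref{bou} with unit mass and finite second moment. Then
\[
t\longmapsto W_2^2(f(t),u(t))+Y(t)
\]
is nonincreasing. In particular, \eqref{main3} holds if $u(0)=f(0)$.
\end{theorem}

\begin{remark}\rm
By scaling, the theorem holds for any volume. Let $\chi_0=\one_{\{y<\eps h_0(x)\}}$, where $h_0\in L^3$ is a probability density with finite second moment. Let $h^\eps(x,t)=\eps^{-1}f(x,t/\eps)$, and let $h$ solve \eqref{bou} with datum $h_0$. Then
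\[
\sup_{t\ge0}W_2(h^\eps(t),h(t))\le\eps\Big(\frac13\int h_0^3\Big)^{1/2}.
\]
\end{remark}

Take now $u=\mB$, and let $\sigma(t)=\sigma_*t^{2\alpha}$ be its second moment, so that $\mB(t)=B_{\sigma(t)}$. Theorem \ref{th:w} and the triangle inequality give
\begin{equation}\label{growth}
\big|\sqrt{E(t)}-\sqrt{\sigma(t)}\big|\le W_2(f(t),\mB(t))\le\sqrt K .
\end{equation}
Suppose that $\sigma(t)\ge8(n+2)K$. Then $E\ge\sigma/4$ and $K_0\le(n+2)K\le E/2$. So Theorem \ref{th:ent} gives $e^{\mH}-1\le C_nK/\sigma$, and Lemma \ref{ck} gives
\[
\|\chi-\one_{\{y<B_E\}}\|_1\le C_n\sqrt{K/\sigma}.
\]
For $\lambda\ge1$ one has $B_{\lambda^2s}\ge\lambda^{-n}B_s$, whence $\|B_{\lambda^2s}-B_s\|_1\le2n(\lambda-1)$. By \eqref{growth}, then, $\|B_E-B_\sigma\|_1\le C_n\sqrt{K/\sigma}$. If instead $\sigma(t)<8(n+2)K$, the bound below is trivial, since its left-hand side is at most $2$.

\begin{theorem}\label{th:l1}
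Every weak solution of \eqref{mus} with datum satisfying \eqref{data} obeys, for all $t>0$,
\[
\|f(t)-\mB(t)\|_{L^1(\R^n)}\le\big\|\chi(t)-\one_{\{y<\mB(x,t)\}}\big\|_{L^1(\HH)}\le C_n\sqrt K\;t^{-1/(n+2)} .
\]
\end{theorem}

The exponent is optimal. Indeed, for data of bounded support, Lemma \ref{supp} below gives
\[
|\bar x|=\Big|\int x(f-\mB)\Big|\le Ct^{\alpha}\|f-\mB\|_1,\qquad t\ge1 .
\]

\section{Convergence of the free boundary}\label{sec:fb}

Convergence in $L^1$ does not exclude small holes, spikes, or a thin film ahead of the front. We rule these out when $\chi_0$ has bounded support, by De Giorgi's method. The starting point is an energy identity relative to a barrier.

\begin{lemma}\label{rel}
Let $q(z,t)$ be a polynomial of degree at most two in $z$, with coefficients $C^1$ in time and with $q_y=0$ on $\{y=0\}$. Set
\[
\zeta=y-q,\qquad w=p+\zeta,\qquad L\zeta=\zeta_t-\nabla q\cdot\nabla\zeta .
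\]
Let $\Phi(s)=\max(s,0)$ or $\Phi(s)=\min(s,0)$, and let $G=\Phi(w)-\Phi(\zeta)\ge0$. Then
\begin{equation}\label{relid}
\frac d{dt}\int\chi\Phi(\zeta)+\int\chi\Phi'(w)|\nabla w|^2=\int\chi\Phi'(\zeta)L\zeta+\int G\,\Delta q .
\end{equation}
\end{lemma}

\begin{proof}
We have $0\le G\le p$ and $|\nabla G|\le|\nabla p|+2\chi|\nabla\zeta|$, so Lemma \ref{orth} applies to $G$. With $\psi=\Phi(\zeta)$ in \eqref{weak}, it gives
\[
\frac d{dt}\int\chi\Phi(\zeta)=\int\chi\Phi'(\zeta)\zeta_t-\int\chi\nabla\varphi\cdot\nabla\Phi(w).
\]
Write $\nabla\varphi=\nabla w+\nabla q$. In the term containing $\nabla q$, use $\chi\nabla\Phi(w)=\nabla G+\chi\nabla\Phi(\zeta)$ and $\int\nabla G\cdot\nabla q=-\int G\Delta q$.
\end{proof}

\begin{lemma}\label{supp}
If $\chi_0$ has bounded support, there is $\Lambda>0$ such that, for $t\ge1$, $\chi(t)$ is supported in $\{y\le q_B(x,t)+\Lambda At^{-n\alpha}\}$.
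\end{lemma}

\begin{proof}
Let $\chi_0$ be supported in $\{y\le H\}$. We use \eqref{relid} with $\Phi(s)=s_+$. The choice $q=H$ shows that $\chi(t)$ stays in $\{y\le H\}$.

Next take the harmonic polynomial $q=a+b(ny^2-|x|^2)$, where
\[
a'=\ell a,\qquad b'=(\ell-4b)b,\qquad \ell=-2nb+4n(n+1)Hb^2,\qquad b(0)=\frac1{2(n+1)H}.
\]
Then $b$ decreases, $\ell\le0$, and a direct computation gives
\[
L\zeta=\ell\zeta-4n(n+1)b^2y(H-y).
\]
Thus $L\zeta\le0$ on $\{\zeta>0,\ y\le H\}$. If $a(0)$ is large, $\int\chi\zeta_+$ vanishes initially, hence for all times. Since $nbH\le1/2$, the support of $\chi(t)$ lies in $\{y/2+b|x|^2\le a\}$.

Finally, $(1/b)'=2(n+2)-4n(n+1)Hb\ge4$. It follows that $1/b=2(n+2)t+O(\log t)$ and $\ell=-n\alpha/t+O(t^{-2}\log t)$ for large $t$. Therefore $y\le Ct^{-n\alpha}$ and $|x|\le Ct^\alpha$ on the support, which is equivalent to the claim.
\end{proof}

For large $T$, we measure $t$ in units of $T$, $x$ in units of $T^\alpha$, and $y$ and $p$ in units of $T^{-n\alpha}$. This preserves volumes and $q_B$. Identity \eqref{relid} keeps its form, with $\nabla$ and $\Delta$ replaced by
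\[
\nabla_\eps=(\nabla_x,\eps^{-1}\partial_y),\qquad\Delta_\eps=\Delta_x+\eps^{-2}\partial_y^2,\qquad\eps=T^{-(n+1)\alpha}\le1 .
\]
Fix $\delta,\tau\in(0,1/2)$ and let $T\ge1/\tau$. On the time interval $[\tau,1]$, the supports of $\chi$ lie in a bounded set independent of $T$, by Lemma \ref{supp}. By Theorem \ref{th:l1},
\begin{equation}\label{small}
\sup_{\tau\le t\le1}\|\chi(t)-\one_{\{y<\mB\}}\|_1\to0\qquad\text{as }T\to\infty .
\end{equation}
Below, $C$ may depend on $\chi_0,\delta,\tau$, but not on $T$ or on the levels $0\le k<k+h\le\delta$. We put $k_j=\delta(1-2^{-j})$.

\smallskip
\noindent\emph{The upper bound.} Write $q_B=a_B(1-|x|^2/\rho_B)$, where $a_B=At^{-n\alpha}$ and $\rho_B'=4a_B$. Define
\[
a=a_B\Big(1+\frac{\Lambda\tau}t\Big),\qquad \rho'=4a,\quad\rho(\tau)=(1+\Lambda)\rho_B(\tau),\qquad q_k=a\Big(1+k-\frac{|x|^2}\rho\Big).
\]
Let $\zeta_k=y-q_k$ and $w_k=p+\zeta_k$. By Lemma \ref{supp}, $\zeta_k\le0$ on the support of $\chi(\tau)$. Moreover $\Delta_\eps q_k\le0$, and
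\[
L\zeta_k=\frac{a'}a(\zeta_k-y)\le Cy\qquad\text{on }\Omega_k(t):=\{\zeta_k>0\}.
\]
Set
\[
m_k=\int_{\Omega_k}\chi,\qquad D_k=\int_{\Omega_k}\chi|\nabla_\eps w_k|^2,\qquad X_k=\int_\tau^1\!\!\int_{\Omega_k}\chi y .
\]
Since $w_k>0$ on $\Omega_k$, \eqref{relid} with $\Phi(s)=s_+$ gives
\begin{equation}\label{en1}
\sup_t\int\chi(\zeta_k)_++\int_\tau^1D_k\le CX_k,\qquad\text{and so}\qquad\sup_tm_{k+h}\le\frac Ch X_k .
\end{equation}

Let $\theta=\min\{(\zeta_k)_+/(ha),1\}$. Since $\partial_yw_k=1+p_y$, an integration by parts in $y$ yields
\[
\int_{\Omega_{k+h}}\chi y\le\int\chi y\theta=\int\chi y\theta\,\partial_yw_k+\int p\,\partial_y(y\theta).
\]
There is no boundary term, thanks to the factor $y$. Integrating in time and using \eqref{en1}, we get
\begin{equation}\label{step}
X_{k+h}\le C\eps X_k+\frac Ch\int_\tau^1\!\!\int_{\Omega_k}p .
\end{equation}
From any point of $\Omega_k$ one can reach infinity inside $\Omega_k$ parallel to each coordinate axis. Hence Gagliardo's proof of the Sobolev inequality gives $\|p\|_{L^{(n+1)/n}(\Omega_k)}\le\|\nabla p\|_{L^1(\Omega_k)}$. As $\nabla p=\chi(\nabla w_k-\nabla\zeta_k)$, H\"older's inequality gives
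\[
\int_{\Omega_k}p\le Cm_k^{1/(n+1)}(m_k+D_k).
\]

Apply \eqref{step} with $h=(k_{j+1}-k_j)/2$ and $k=k_j+h$, and bound $m_k$ and $\int D_k$ by \eqref{en1}. The result is
\[
X_{k_{j+1}}\le C\eps X_{k_j}+C8^jX_{k_j}^{1+1/(n+1)} .
\]
Since $a\ge a_B$ and $\rho\ge\rho_B$, we have $\Omega_0\subset\{y>\mB\}$. So $X_0\to0$ as $T\to\infty$, by \eqref{small}. For large $T$, both $C\eps$ and $CX_0^{1/(n+1)}$ are less than $\frac128^{-(n+1)}$, and induction gives $X_{k_j}\le8^{-(n+1)j}X_0$. Thus $X_\delta=0$, and by \eqref{en1} the support of $\chi(1)$ lies in $\{y\le q_\delta(x,1)\}$.

Finally, $a(1)=A(1+\Lambda\tau)$ and $\rho(1)=\rho_B(1)+O(\tau^{2\alpha})$. Choosing $\tau$ small in terms of $\delta$, we obtain $y\le q_B(x,1)+2A\delta$ on the support of $\chi(1)$, for all large $T$.

\smallskip
\noindent\emph{The lower bound.} For $1/2\le t\le1$ we now take
\[
q_k=q_B+\eps^2\frac{n\alpha}{2t}y^2-\Gamma(1-t)-k,\qquad\Gamma=2a_B(1/2),
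\]
so that $\Delta_\eps q_k=0$. We work in a fixed strip $\Sigma=\{y<H_*\}$, with $H_*>\Gamma$, containing the supports of $\chi$. For small $\eps$ we have $\zeta_k=y-q_k\ge y/2-q_B+\Gamma(1-t)$ in $\Sigma$. Hence $\Omega_k:=\Sigma\cap\{\zeta_k<0\}$ is empty at $t=1/2$, is uniformly bounded, and stays away from the top of $\Sigma$. On this set $|L\zeta_k|+|\nabla\zeta_k|\le C$.

Let $\Phi(s)=\min(s,0)=-s_-$. Since $\Delta_\eps q_k=0$ and $\partial_yq_k=0$ on the bed,
\[
\frac d{dt}\int_\Sigma\Phi(\zeta_k)=\int_\Sigma\Phi'(\zeta_k)L\zeta_k .
\]
Subtract this from \eqref{relid}, and set $m_k=\int_{\Omega_k}(1-\chi)$ and $X_k=\int_{1/2}^1m_k$. Where $\chi<1$ we have $w_k=\zeta_k$, so that $\int_\Sigma(1-\chi)|\nabla(w_k)_-|^2\le Cm_k$. We obtain
\begin{equation}\label{en2}
\sup_t\int_\Sigma(1-\chi)(\zeta_k)_-+\int_{1/2}^1\!\int_\Sigma|\nabla(w_k)_-|^2\le CX_k .
\end{equation}
In particular $\sup_tm_{k+h}\le CX_k/h$.

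In $\Sigma$, the function $(w_k)_-$ vanishes outside $\Omega_k$, and it exceeds $h$ on $\Omega_{k+h}\cap\{\chi<1\}$. By the Sobolev inequality with a subcritical exponent $r>2$,
\[
m_{k+h}^{2/r}\le Ch^{-2}\int_\Sigma|\nabla(w_k)_-|^2 .
\]
Multiplying by $m_{k+h}^{1-2/r}$ and integrating in time, we find $X_{k_{j+1}}\le C8^jX_{k_j}^{2-2/r}$. Since $\Omega_0\subset\{y<q_B+C\eps^2\}$, \eqref{small} gives $X_0\to0$. As before, $X_\delta=0$ for large $T$. By \eqref{en2}, $\chi(1)=1$ a.e.\ on $\{y<q_B(x,1)-\delta\}$.

\smallskip
Returning to the original variables, and recalling that $\delta$ is arbitrary, we have proved the following.

\begin{theorem}\label{th:fb}
Let $(\chi,p)$ be a weak solution of \eqref{mus} whose datum satisfies \eqref{data} and has bounded support. For every $\delta>0$ there is $t_\delta$ such that, for $t\ge t_\delta$ and a.e.\ in $\HH$,
\[
\one_{\{y<q_B(x,t)-\delta t^{-n\alpha}\}}\le\chi(x,y,t)\le\one_{\{y<q_B(x,t)+\delta t^{-n\alpha}\}} .
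\]
In particular $t^{n\alpha}\|f(t)-\mB(t)\|_\infty\to0$. Moreover, the support of $f(t)$ lies between two balls centered at the origin, with radii $(1+o(1))\sqrt{2A/\alpha}\;t^\alpha$.
\end{theorem}

\section{Final remarks}

Problem \eqref{mus} is the Wasserstein gradient flow of $V$ under the constraint $\chi\le1$ \cite{MRS}, and \eqref{bou} is the gradient flow of $U$ \cite{Ot}. The quantity in Theorem \ref{th:w} equals $W_2^2(\chi(t),u(t)\otimes\delta_{y=0})$, computed in $\R^{n+1}$. So the two flows contract with respect to each other, once the Boussinesq solution is regarded as a measure carried by the bed.

This allows finer results on \eqref{bou} to be transferred. For data of bounded support, let $u$ solve \eqref{bou} with $u(t_0)=f(t_0)$, $t_0\ge1$. Theorem \ref{th:w} and Lemma \ref{supp} give $W_2(f(t),u(t))\le Ct_0^{-n\alpha}$ for all $t\ge t_0$. When $n=1$, the $W_2$ distance between two compactly supported solutions of \eqref{bou} with the same mass and center of mass tends to zero \cite{CDT2}. Letting $t\to\infty$ and then $t_0\to\infty$, we conclude that in this case $W_2(f(t),\mB(\cdot-\bar x,t))\to0$, without any rescaling.

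We have not determined the optimal rate in Theorem \ref{th:fb}. Nor have we treated the two-phase Muskat problem. There the pressure does not vanish on the interface, and Lemma \ref{press} would have to be replaced.

\begin{thebibliography}{99}

\bibitem{AMS} T. Alazard, N. Meunier, D. Smets, Lyapunov functions, identities and the Cauchy problem for the Hele-Shaw equation, \emph{Comm. Math. Phys.} 377 (2020).

\bibitem{AGS} L. Ambrosio, N. Gigli, G. Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, 2008.

\bibitem{Bai} C. Baiocchi, Su un problema di frontiera libera connesso a questioni di idraulica, \emph{Ann. Mat. Pura Appl.} 92 (1972).

\bibitem{Bar} G. I. Barenblatt, On some unsteady motions of a liquid and gas in a porous medium, \emph{Prikl. Mat. Mekh.} 16 (1952).

\bibitem{Bear} J. Bear, \emph{Dynamics of fluids in porous media}, Elsevier, 1972.

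\bibitem{BG} E. Bocchi, F. Gancedo, Rigorous thin film approximations of the one-phase unstable Muskat problem, arXiv preprint (2022).

\bibitem{Bou} J. Boussinesq, Recherches th\'eoriques sur l'\'ecoulement des nappes d'eau infiltr\'ees dans le sol et sur le d\'ebit des sources, \emph{J. Math. Pures Appl.} 10 (1904).

\bibitem{Bre} Y. Brenier, Polar factorization and monotone rearrangement of vector-valued functions, \emph{Comm. Pure Appl. Math.} 44 (1991).

\bibitem{Car} J. Carrillo, On the uniqueness of the solution of the evolution dam problem, \emph{Nonlinear Anal.} 22 (1994).

\bibitem{CDT} J. A. Carrillo, M. Di Francesco, G. Toscani, Intermediate asymptotics beyond homogeneity and self-similarity: long time behavior for $u_t=\Delta\phi(u)$, \emph{Arch. Ration. Mech. Anal.} 180 (2006).

\bibitem{CDT2} J. A. Carrillo, M. Di Francesco, G. Toscani, Strict contractivity of the 2-Wasserstein distance for the porous medium equation by mass-centering, \emph{Proc. Amer. Math. Soc.} 135 (2007).

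\bibitem{CT0} J. A. Carrillo, G. Toscani, Asymptotic $L^1$-decay of solutions of the porous medium equation to self-similarity, \emph{Indiana Univ. Math. J.} 49 (2000).

\bibitem{CT} J. A. Carrillo, G. Toscani, R\'enyi entropy and improved equilibration rates to self-similarity for nonlinear diffusion equations, \emph{Nonlinearity} 27 (2014).

\bibitem{CNV} D. Cordero-Erausquin, B. Nazaret, C. Villani, A mass-transportation approach to sharp Sobolev and Gagliardo--Nirenberg inequalities, \emph{Adv. Math.} 182 (2004).

\bibitem{DD} M. Del Pino, J. Dolbeault, Best constants for Gagliardo--Nirenberg inequalities and applications to nonlinear diffusions, \emph{J. Math. Pures Appl.} 81 (2002).

\bibitem{DGN} H. Dong, F. Gancedo, H. Q. Nguyen, Global well-posedness for the one-phase Muskat problem, \emph{Comm. Pure Appl. Math.} 76 (2023).

\bibitem{FK} A. Friedman, S. Kamin, The asymptotic behavior of gas in an $n$-dimensional porous medium, \emph{Trans. Amer. Math. Soc.} 262 (1980).

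\bibitem{GO} L. Giacomelli, F. Otto, Rigorous lubrication approximation, \emph{Interfaces Free Bound.} 5 (2003).

\bibitem{Gil} G. Gilardi, A new approach to evolution free boundary problems, \emph{Comm. Partial Differential Equations} 4 (1979).

\bibitem{HW} H. E. Huppert, A. W. Woods, Gravity-driven flows in porous layers, \emph{J. Fluid Mech.} 292 (1995).

\bibitem{MP} B.-V. Matioc, G. Prokert, Hele-Shaw flow in thin threads: a rigorous limit result, \emph{Interfaces Free Bound.} 14 (2012).

\bibitem{MRS} B. Maury, A. Roudneff-Chupin, F. Santambrogio, A macroscopic crowd motion model of gradient flow type, \emph{Math. Models Methods Appl. Sci.} 20 (2010).

\bibitem{Mc} R. J. McCann, A convexity principle for interacting gases, \emph{Adv. Math.} 128 (1997).

\bibitem{Ng} H. Q. Nguyen, Coercivity of the Dirichlet-to-Neumann operator and applications to the Muskat problem, \emph{Acta Math. Vietnam.} 48 (2023).

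\bibitem{NP} H. Q. Nguyen, B. Pausader, A paradifferential approach for well-posedness of the Muskat problem, \emph{Arch. Ration. Mech. Anal.} 237 (2020).

\bibitem{Ot} F. Otto, The geometry of dissipative evolution equations: the porous medium equation, \emph{Comm. Partial Differential Equations} 26 (2001).

\bibitem{ST} G. Savar\'e, G. Toscani, The concavity of R\'enyi entropy power, \emph{IEEE Trans. Inform. Theory} 60 (2014).

\bibitem{Tos} G. Toscani, A central limit theorem for solutions of the porous medium equation, \emph{J. Evol. Equ.} 5 (2005).

\bibitem{Zl} A. Zlato\v s, The 2D Muskat problem II: stable regime small data singularity on the half-plane, arXiv preprint (2024).

\end{thebibliography}

\end{document}
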